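\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\rn}{\mathbb R^N}
\newcommand{\Mm}{\mathcal M^-}
\DeclareMathOperator{\Tr}{Tr}

\title[The Carleson estimate with non-Lipschitz drift]{The Carleson estimate for elliptic equations with non-Lipschitz drift: the optimal growth condition and rough domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study the Carleson estimate of Avelin and Julin for fully nonlinear elliptic equations whose drift term is bounded by $\phi(|Du|)$. We determine exactly which non-decreasing functions $\phi$ admit this estimate in Lipschitz domains for all ellipticity constants: in dimension $N\geq3$ those of upper growth index one, and in the plane all of them. Under the index condition we prove the estimate in John domains, with no assumption on the complement. For logarithmic drifts, such as that of the $p(x)$-Laplacian, we also treat H\"older domains.
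\end{abstract}
\maketitle

\section{Introduction}

We consider non-negative solutions, vanishing on part of the boundary of an open set $\Omega\subset\rn$, $N\geq2$, of the equation
\begin{equation}\label{pde}
F(D^2u,Du,x)=0.
\end{equation}
For all $x,p\in\rn$ and all symmetric matrices $X$ and $Y\geq0$, the operator satisfies
\[
\lambda\Tr(Y)\leq F(X,p,x)-F(X+Y,p,x)\leq\Lambda\Tr(Y),\qquad |F(0,p,x)|\leq\phi(|p|),
\]
where $0<\lambda\leq\Lambda$. Our only standing assumption is that $\phi:[0,\infty)\to[0,\infty)$ is continuous, non-decreasing and normalized by $\phi(t)\geq t$. We write $\phi(t)=\eta(t)t$ for $t>0$.

The classical Carleson estimate \cite{Carl,CFMS,JK} bounds the supremum $M$ of a solution in a boundary ball of radius comparable to $R$ by a multiple of its value at one interior point $A$. For \eqref{pde} such a linear bound is false in general. Avelin and Julin \cite[Theorem 1.1]{AJ} found the substitute
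\begin{equation}\label{carleson}
\int_{u(A)}^{M}\frac{dt}{R^2\phi(t/R)+t}\leq C,
\end{equation}
with $C$ independent of $u$ and $R$, which is the boundary form of Julin's Harnack inequality \cite{J}. They assume that $\Omega$ is Lipschitz and that $\phi$ satisfies the three conditions of \cite{J}:
\begin{enumerate}[label=(P\arabic*)]
\item $\eta$ is locally Lipschitz, non-increasing on $(0,1)$ and non-decreasing on $[1,\infty)$;
\item $t\eta'(t)\log(\eta(t))/\eta(t)\to0$ as $t\to\infty$;
\item $\eta(st)\leq\Lambda_0\eta(s)\eta(t)$ for all $s,t>0$.
\end{enumerate}
It was suggested in \cite{J} that the interior inequality might hold for every increasing continuous $\phi$. Arya and Julin \cite{ArJ} disproved this for $N\geq3$: the inequality fails for $\phi(t)=t+t^{1+\eps}$ and suitable ellipticity constants depending on $\eps$. Boundary estimates under Osgood type conditions were obtained in \cite{LOT}, in $C^{1,1}$ domains and with constants depending on the solution. To our knowledge \eqref{carleson} has not been extended beyond Lipschitz domains or beyond (P1)--(P3).

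We replace (P1)--(P3) by the single condition
\begin{equation}\label{growth}
\phi(st)\leq Ks^{1+\eps}\phi(t)\qquad\text{for all } s\geq1,\ t>0,
\end{equation}
and the Lipschitz condition by the John condition (Definition \ref{def:john}), which puts no restriction on the size of the complement. Our main result is the following.

\begin{theorem}\label{main}
There is $c_0=c_0(N,\lambda,\Lambda)>0$ with the following property. Let $R>0$, let $\Omega$ be $L$-John in $B_{2R}$ with center $A$, and let $\phi$ satisfy \eqref{growth} with $\eps=c_0/L$. If $u$ is a non-negative solution of \eqref{pde} in $\Omega$ which vanishes continuously on $\partial\Omega\cap B_{2R}$, then
\[
\int_{u(A)}^{M}\frac{dt}{R^2\phi(t/R)+t}\leq CK,\qquad M=\sup_{\Omega\cap B_R}u,
\]
where $C$ depends only on $N,\lambda,\Lambda$ and $L$.
\end{theorem}

Conditions (P1)--(P3) give $\eta(s)\leq C_\eps s^\eps$ for $s\geq1$, and hence \eqref{growth} for every $\eps>0$. Thus Theorem \ref{main} contains the theorem of Avelin and Julin (see Remark \ref{rem:lip}), and it covers NTA and uniform domains as well. It allows $\eta(t)=\exp((\log_+t)^{2/3})$, which violates (P2), and for fixed data it even allows the power $\phi(t)=t+t^{1+c_0/L}$. The order $1/L$ of the exponent is optimal: for $N\geq3$ and $L\geq8$ the theorem is false with any $\eps>32/L$, already when the principal part is the Laplacian (Section \ref{sec:cusp}).

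In dimension at least three the growth condition is necessary as well as sufficient.

\begin{theorem}\label{char}
Let $N\geq3$. The following properties of $\phi$ are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\phi$ has upper growth index one, that is, for every $\eps>0$ it satisfies \eqref{growth} with some $K$.
\item For all $\lambda,\Lambda,L$ there is $C$ such that \eqref{carleson} holds for all $R,\Omega,A,u,M$ as in Theorem \ref{main}.
\item For all $\lambda,\Lambda$ there is $C\geq1$ such that \eqref{carleson} holds whenever $R\leq1/C$, $u\geq0$ is a solution in the half-ball $B_{4R}^+$ vanishing continuously on $\{x_N=0\}$, $A=\frac R8(e_1+e_N)$ and $M=\sup_{B^+_{R/C}}u$.
\item For all $\lambda,\Lambda$ there is $C\geq1$ such that \eqref{carleson} holds whenever $R\leq1/C$, $u\geq0$ is a solution in $B_{2R}$, $A\in B_R$ and $M=\sup_{B_R}u$.
\end{enumerate}
\end{theorem}

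Let us describe the proof of Theorem \ref{main} and its sources. The argument of \cite{AJ} relies on H\"older continuity up to the boundary, which is not available in John domains. In its place we use that the set where $u$ is large is thin. This idea goes back to Domar \cite{Do}, and it was used for harmonic and $p$-harmonic functions in John domains in \cite{AHL,AS}; for related results on homogeneous equations see \cite{BB,KS,DS,Ha}. To handle the drift we attach to each level $M_n$ of the solution a radius $r_n$ below which the drift is negligible, and we bound the integral by $\sum r_n$. Intrinsic radii are used in this way in \cite{J,Ar,ArJ}, and the search for a critical level, above which the equation behaves like a homogeneous one, comes from \cite{AJ}. What we add is a direct comparison of the radii $r_n$ with the widths $w_j$ of the parts of $\Omega$ not yet reached by Harnack chains. Until a width drops below the current radius, $\sum r_n$ is controlled by $\sum w_j$. From then on the widths stay below the radii, and Domar's argument shows that $u$ can rise by at most one more level.

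\subsection{The planar case}
In two dimensions no growth condition is needed, and the boundary may be any continuous graph.

\begin{theorem}\label{plane}
Let $N=2$, $L\geq1$, $R>0$, let $f:[-6R,6R]\to[-LR,LR]$ be continuous, and let
\[
\Omega=\{x: |x_1|<6R,\ f(x_1)<x_2<6LR\}.
\]
Let $u\in C(\overline\Omega)$ be a non-negative solution of \eqref{pde} which vanishes on the graph of $f$, and let $A\in\Omega$ satisfy $d(A,\partial\Omega)\geq R/L$. Then \eqref{carleson} holds with $M=\sup_{\Omega\cap B_R}u$ and a constant $C=C(\lambda,\Lambda,L)$ which is independent of $\phi$.
\end{theorem}

The proof adapts to the boundary the crossing argument behind Serrin's planar Harnack inequality \cite{Se}; see also \cite{PS,Gr}. Theorems \ref{char} and \ref{plane} together identify, in every dimension, the functions $\phi$ for which the main theorem of \cite{AJ} is true.

\subsection{H\"older domains}
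If the drift is closer to linear, the boundary may have cusps. Assume that for some $a>0$
\begin{equation}\label{loggrowth}
\eta(st)\leq K\big(\eta(t)+(\log s)^a\big)\qquad\text{for all } s\geq1,\ t>0.
\end{equation}
Let $\alpha\in(0,1)$, $L\geq1$ and $D=\{x_N>f(x')\}$, where $f(0)=0$ and $|f(x')-f(y')|\leq L|x'-y'|^\alpha$ on $\mathbb R^{N-1}$. We say that $D$ has \emph{thick complement} if there is $\theta_0>0$ such that $|B(z,r)\setminus D|\geq\theta_0|B_r|$ for all $z\in\partial D\cap B_2$ and $r\leq1$. Since the H\"older condition is not scale invariant, we take $R=1$.

\begin{theorem}\label{holder}
Let $\Omega=D\cap B_{8L}$ and $A=4Le_N$. Put $\beta=1/(1-\alpha)$ if $D$ has thick complement, and $\beta=\alpha/(1-\alpha)$ otherwise. Assume \eqref{loggrowth} and $\beta>\max\{1,a\}$. Then every non-negative solution of \eqref{pde} in $\Omega$ which vanishes continuously on $\partial\Omega\cap B_2$ satisfies
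\[
\int_{u(A)}^{M}\frac{dt}{\phi(t)}\leq C,\qquad M=\sup_{\Omega\cap B_1}u,
\]
where $C$ depends only on $N,\lambda,\Lambda,L,\alpha,a,K$ and, in the thick case, $\theta_0$.
\end{theorem}

For $N\geq3$ the threshold $1/(1-\alpha)$ is sharp. The estimate fails in a cusp with thick complement for $\eta(t)=(1+\log_+t)^a$ whenever $a>1/(1-\alpha)$ (Section \ref{sec:cusp}). These drifts satisfy (P1)--(P3), so those conditions do not suffice in any H\"older class. We do not decide the endpoint $a=1/(1-\alpha)$, and we do not claim that the range is optimal without thickness.

\subsection{Consequences for the $p(x)$-Laplacian}
Let $p\in C^1(\rn)$ have bounded gradient and satisfy $1<p_-\leq p\leq p_+<\infty$. It is shown in \cite{J} that $p(x)$-harmonic functions are solutions in the sense of Definition \ref{def:visc} below, with $\lambda=\min\{1,p_--1\}$, $\Lambda=\max\{1,p_+-1\}$ and drift $\phi(t)=C(1+|\log t|)t$. This $\phi$ satisfies \eqref{loggrowth} with $a=1$, hence \eqref{growth} for every $\eps$. Moreover $R^2\phi(t/R)\leq C(1+R|\log t|)t$ for $R\leq1$. We obtain the following.

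\begin{corollary}
Let $u\geq0$ be $p(x)$-harmonic in $\Omega$ and vanish continuously on $\partial\Omega\cap B_{2R}$, and let $M=\sup_{\Omega\cap B_R}u$. Then
\[
\int_{u(A)}^{M}\frac{dt}{(1+R|\log t|)\,t}\leq C,
\]
with $C$ independent of $u$ and $R$, in each of the following cases:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $R\leq1$ and $\Omega$ is $L$-John in $B_{2R}$ with center $A$;
\item $R=1$, $\Omega$ and $A$ are as in Theorem \ref{holder}, and either $\alpha>1/2$ or $D$ has thick complement.
\end{enumerate}
\end{corollary}

In NTA domains, a Carleson estimate for $p(x)$-harmonic functions with a constant depending on $u$ was proved in \cite{AL}.

\subsection{Organization of the paper}
Section \ref{sec:prel} contains the definitions and two reductions. In Section \ref{sec:int} we prove a Harnack inequality for a small drift of power type, and in Section \ref{sec:blow} we find the critical level. Theorems \ref{main} and \ref{holder} are proved in Section \ref{sec:proof}, and Theorem \ref{plane} in Section \ref{sec:plane}. Section \ref{sec:ex} contains the examples and the proof of Theorem \ref{char}.

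\section{Preliminaries}\label{sec:prel}

We write $B(x,r)$ for an open ball, $B_r=B(0,r)$, $B_r^+=B_r\cap\{x_N>0\}$ and $d(x)=d(x,\partial\Omega)$; always $\Omega\neq\rn$. The integral in \eqref{carleson} is read as zero if $M\leq u(A)$. A constant is \emph{universal} if it depends only on $N,\lambda,\Lambda$. For a symmetric matrix $X$ we put $\Mm(X)=\lambda\Tr(X^+)-\Lambda\Tr(X^-)$.

\begin{definition}\label{def:visc}
A continuous function $u$ is a \emph{supersolution with drift $\psi$} if $\Mm(D^2\varphi(x))\leq\psi(|D\varphi(x)|)$ whenever $\varphi\in C^2$ and $u-\varphi$ has a local minimum at $x$. It is a \emph{subsolution} if $-u$ is a supersolution, and a \emph{solution} if it is both.
\end{definition}

Viscosity solutions of \eqref{pde} are solutions with drift $\phi$, and this is all we use about them. For $r,H>0$ and $c\in\mathbb R$,
\begin{equation}\label{scaling}
\text{if $u$ has drift $\psi$, then }\ \frac{u(x+r\,\cdot)-c}{H}\ \text{ has drift }\ \frac{r^2}{H}\,\psi\Big(\frac{Ht}{r}\Big).
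\end{equation}
From regularity theory we need only the weak Harnack inequality of Krylov and Safonov. The form below follows from \cite[Theorem 4.8]{CC} by the usual covering argument.

\begin{theorem}\label{wh}
There are universal $p_0,C>0$ such that every non-negative supersolution $\zeta$ in $B_2$ with constant drift $k\geq0$ satisfies
\[
\Big(\frac1{|B_1|}\int_{B_1}\zeta^{p_0}\,dx\Big)^{1/p_0}\leq C\Big(\inf_{B_1}\zeta+k\Big).
\]
\end{theorem}

\begin{definition}\label{def:john}
Let $L\geq1$. An open set $\Omega$ is \emph{$L$-John in $B_{2R}$ with center $A\in\Omega$} if $d(A)\geq R/L$ and for every $x\in\Omega\cap B_{2R}$ there is a curve $\Gamma:[0,\ell]\to\Omega$ from $x$ to $A$, parametrized by arc length, such that $\ell\leq LR$ and $d(\Gamma(t))\geq t/L$ for all $t$.
\end{definition}

The next notion lets us treat John and H\"older domains together.

\begin{definition}\label{def:acc}
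Let $A\in\Omega$, $\theta\in(0,1)$, and let $w=(w_j)_{j\geq0}$ be a summable sequence of positive numbers. Define compact subsets of $\Omega$ by
\[
G_0=\{A\},\qquad G_{j+1}=\bigcup_{y\in G_j}\overline B\big(y,\min\{w_j,d(y)/8\}\big).
\]
We call $\Omega$ \emph{$(w,\theta)$-accessible from $A$} if
\begin{equation}\label{thin}
|B(x,w_j)\cap(\Omega\setminus G_j)|\leq(1-\theta)|B(x,w_j)|
\end{equation}
for all $j\geq0$ and $x\in\Omega$ such that $B(x,w_j)\subset B_2$.
\end{definition}

\subsection{Reduction argument}\label{sec:red}

\subsubsection*{Reduction to unit scale}
By \eqref{scaling}, $u(R\,\cdot)$ is a solution with drift
\[
\Phi_R(t):=R^2\phi(t/R)+t.
\]
We may therefore rescale the domain to $R=1$ and work with the drift $\Phi=\Phi_R$. If $\phi$ satisfies \eqref{growth}, so does $\Phi$, with the same constants. For $s\geq1$ we have $\Phi_{R/s}(t)\leq\Phi_R(st)/s$, and so
\begin{equation}\label{radius}
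\int_m^M\frac{dt}{\Phi_R(t)}\leq\log s+\int_{sm}^{sM}\frac{dt}{\Phi_R(t)}\leq\log s+\int_m^M\frac{dt}{\Phi_{R/s}(t)}.
\end{equation}

\begin{remark}\label{rem:lip}
In \cite[Theorem 1.1]{AJ} the set $\Omega\cap B_{4R}$ is the part of $B_{4R}$ above an $L$-Lipschitz graph through the origin, $L\geq2$, and $A\in B_{R/(2L)}$ satisfies $d(A)>R/(4L^2)$. The curves which go up to height $R$, then horizontally, and then down to $A$ show that this set is $C(L)$-John in $B_{R/(2L)}$ with center $A$. So Theorem \ref{main} and \eqref{radius} give the conclusion of that theorem. When $N=2$, the same conclusion follows for every $\phi$ from Theorem \ref{plane}, applied with $R/(10L)$ and $6L$ in place of $R$ and $L$.
\end{remark}

\subsubsection*{Reduction to $K=1$}
If \eqref{growth} holds, put $\Psi(t)=\sup_{s\geq1}s^{-1-\eps}\Phi(st)$. Then $\Psi$ is non-decreasing and
\begin{equation}\label{Psi}
t\leq\Phi(t)\leq\Psi(t)\leq K\Phi(t),\qquad \Psi(st)\leq s^{1+\eps}\Psi(t)\quad\text{for } s\geq1.
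\end{equation}
A solution with drift $\Phi$ is also a solution with drift $\Psi$.

\section{Interior estimates}\label{sec:int}

From now on we fix
\[
\gamma=\frac{(N-1)\Lambda}{\lambda}\geq1,\qquad \nu=\frac{\gamma+2}{\gamma+1}\in\Big(1,\frac32\Big].
\]
Note that $2-\nu=\gamma(\nu-1)$.

\begin{lemma}\label{measure}
For every $\theta\in(0,1)$ there is $\mu=\mu(\theta)\in(0,1/2)$, depending also on $N,\lambda,\Lambda$, with the following property. If $z\geq0$ is a supersolution in $B_2$ with drift $\mu(1+t^\nu)$ and $|\{z\geq1\}\cap B_1|\geq\theta|B_1|$, then $z\geq\mu$ on $\overline B_1$.
\end{lemma}

\begin{proof}
We use the classical substitution $\zeta=1-e^{-z}$. If $\mu\leq\lambda$, then $\mu(1+t^\nu)\leq2\mu+\lambda t^2$, and
\[
\Mm(D^2\zeta)\leq e^{-z}\big(\Mm(D^2z)-\lambda|Dz|^2\big)\leq2\mu .
\]
This holds in the viscosity sense, because the substitution is smooth with positive derivative and can be applied to test functions. Since $\zeta\geq1/2$ where $z\geq1$, Theorem \ref{wh} gives $\theta^{1/p_0}/2\leq C(\inf_{B_1}\zeta+2\mu)$. For small $\mu$ we get $z\geq\zeta\geq\mu$ on $\overline B_1$.
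\end{proof}

The next result is an intrinsic Harnack inequality of the kind proved in \cite{Ar} under (P1)--(P3). The proof follows the Krylov--Safonov scheme. The exponent $\nu$ is chosen so that the drift stays small along the profile $|x|^{-\gamma}$.

\begin{theorem}\label{harnack}
There are universal $\delta\in(0,1)$ and $C_0\geq3$ such that every solution $v\geq0$ in $B_6$ with drift $\delta(1+t^\nu)$ and $v(0)\leq1$ satisfies $v\leq C_0$ on $\overline B_1$.
\end{theorem}

\begin{proof}
Put $\kappa=2/(2^{-\gamma}-3^{-\gamma})>2$. We first claim that, if $\delta$ is small,
\begin{equation}\label{minbound}
\min_{\overline B(y,\rho)}v<\kappa\rho^{-\gamma}\qquad\text{for } |y|\leq2,\ 0<\rho\leq1.
\end{equation}
Suppose not. Then the origin belongs to the annulus $\rho<|x-y|<3$, and on the boundary of this annulus $v\geq b(x):=\kappa(|x-y|^{-\gamma}-3^{-\gamma})$. In the annulus
\[
\Mm(D^2b)=\kappa\gamma\lambda|x-y|^{-\gamma-2},\qquad
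1+|Db|^\nu\leq\big(3^{\gamma+2}+(\kappa\gamma)^\nu\big)|x-y|^{-\gamma-2}.
\]
For small $\delta$ we thus have $\Mm(D^2b)>\delta(1+|Db|^\nu)$, so $v-b$ has no local minimum in the annulus. Hence $v(0)\geq b(0)\geq2$, a contradiction.

Let $\mu=\mu(1/2)$, $|y|\leq2$, $H\geq\kappa/\mu$ and $\rho=\rho(H):=(\kappa/(\mu H))^{1/\gamma}\leq1$. By \eqref{scaling}, both
\[
z_1=\frac{v(y+\rho\,\cdot)}{H}\qquad\text{and}\qquad z_2=\frac{3H-v(y+\rho\,\cdot)}{2H}
\]
are solutions in $B_2$ with drift
\[
\delta\big(1+(2H\rho^\gamma)^{\nu-1}t^\nu\big)\leq\frac{2\kappa\delta}{\mu}(1+t^\nu)\leq\mu(1+t^\nu),
\]
after decreasing $\delta$. By \eqref{minbound} and Lemma \ref{measure} applied to $z_1$, we have $v<H$ on at least half of $B(y,\rho)$. If $v\leq3H$ in $B(y,2\rho)$, the lemma therefore applies to $z_2$ and gives $v(y)\leq(3-2\mu)H$. In other words,
\begin{equation}\label{jump}
v(y)>(3-2\mu)H\quad\Longrightarrow\quad v(y')>3H\ \text{ for some } y'\in B(y,2\rho(H)).
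\end{equation}
Let $H_j=(3/(3-2\mu))^jH_0$, with a universal $H_0\geq\kappa/\mu$ so large that $\sum_j2\rho(H_j)\leq1$. If $v(y_0)>3H_0$ at some $y_0\in\overline B_1$, then \eqref{jump} produces points $y_j\in\overline B_2$ with $v(y_j)>(3-2\mu)H_j\to\infty$. This contradicts continuity, so we may take $C_0=3H_0$.
\end{proof}

\section{Blow up estimates}\label{sec:blow}

In this section $\Omega$ is $(w,\theta)$-accessible from $A$, and \eqref{Psi} holds with $0<\eps\leq\nu-1$. The function $u\geq0$ is a solution with drift $\Psi$ in $\Omega$ which vanishes continuously on $\partial\Omega\cap B_2$. We extend $u$ by zero to $B_2\setminus\Omega$. The extension is continuous and is a subsolution in $B_2$, since a test function touching it from above at a zero has non-negative Hessian.

Fix $m>u(A)$, put $Q=C_0^2$, and define for $n\geq0$
\[
g_n=Q^nm,\qquad r_n=\frac{g_n}{\Psi(g_n)},\qquad M_n=r_ng_n.
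\]
Thus a function with slope $g_n$ changes by $M_n$ over the distance $r_n$. From \eqref{Psi}, the monotonicity of $\Psi$ and $\eps\leq1/2$ we get
\begin{equation}\label{levels}
r_n\leq1,\qquad Q^{-\eps}r_n\leq r_{n+1}\leq Qr_n,\qquad C_0M_n\leq M_{n+1}\leq Q^2M_n,
\end{equation}
and
\begin{equation}\label{sum}
\int_m^{g_n}\frac{dt}{\Phi(t)}\leq K\sum_{i<n}\frac{g_{i+1}-g_i}{\Psi(g_i)}\leq KQ\sum_{i<n}r_i.
\end{equation}
If $h\geq1$ and $0<\tau\leq1$, the drift of $(u(x+\tau r_n\,\cdot)-c)/(hM_n)$ is
\begin{equation}\label{small}
\frac{\tau^2}{h}\,\frac{\Psi(hg_nt/\tau)}{\Psi(g_n)}\leq\tau^{2-\nu}h^{\nu-1}\max\{1,t\}^\nu\leq\sqrt{h\tau}\,(1+t^\nu).
\end{equation}
Taking $h=1$ and $\tau_0:=\delta^2$, we deduce from Theorem \ref{harnack} that
\begin{equation}\label{step}
u(x)\leq M_n,\quad r\leq\tau_0r_n,\quad B(x,6r)\subset\Omega\quad\Longrightarrow\quad u\leq M_{n+1}\ \text{on }\overline B(x,r).
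\end{equation}

\begin{lemma}\label{chain}
If $u\leq M_n$ on $G_j$, $n'>n$ and $\tau_0\sum_{n\leq i<n'}r_i\geq w_j$, then $u\leq M_{n'}$ on $G_{j+1}$.
\end{lemma}

\begin{proof}
Given $x\in G_{j+1}$, choose $y\in G_j$ with $|x-y|\leq\min\{w_j,d(y)/8\}$. Divide the segment from $y$ to $x$ into consecutive pieces of lengths $\ell_i\leq\tau_0r_i$, $n\leq i<n'$. On the segment $d\geq7d(y)/8\geq6\ell_i$, so \eqref{step} applies to each piece in turn.
\end{proof}

\begin{lemma}[The critical level]\label{critical}
Let $0<\sigma\leq\tau_0$ and $C_*=2+2Q\sigma^{-1}\sum_jw_j$. Then either $\sum_{i\geq0}r_i\leq C_*$, or there are $J,n\geq0$ such that
\begin{equation}\label{crit}
u\leq M_n\ \text{on } G_J,\qquad w_J\leq\sigma r_n,\qquad \sum_{i<n}r_i\leq C_*.
\end{equation}
\end{lemma}

\begin{proof}
Let $n_0$ be the first index with $M_{n_0}\geq m$. Then $u\leq M_{n_0}$ on $G_0$. For $i<n_0$ we have $r_i=M_i/g_i<Q^{-i}$, and so $\sum_{i<n_0}r_i\leq2$.

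Suppose that $n_j<\infty$ has been chosen with $u\leq M_{n_j}$ on $G_j$. If $w_j\leq\sigma r_{n_j}$, we stop and put $J=j$, $n=n_j$. Otherwise let $n_{j+1}$ be the least $n'>n_j$ with $\tau_0\sum_{n_j\leq i<n'}r_i\geq w_j$, and let $n_{j+1}=\infty$ if there is none. We claim that
\begin{equation}\label{block}
\sum_{n_j\leq i<n_{j+1}}r_i\leq\frac{2Q}{\sigma}\,w_j.
\end{equation}
If the sum has one term, this follows from $r_{n_j}<w_j/\sigma$. If $n_{j+1}=\infty$, the sum is at most $w_j/\tau_0$. In the remaining case the sum without its last term is less than $w_j/\tau_0$, and by \eqref{levels} the last term is at most $Q$ times the preceding one. This proves \eqref{block}. If $n_{j+1}<\infty$, Lemma \ref{chain} gives $u\leq M_{n_{j+1}}$ on $G_{j+1}$, and we continue.

Now add the inequalities \eqref{block}. If we stop at some $J$, we obtain \eqref{crit}. If not, the blocks cover all indices $i\geq n_0$, and we obtain the first alternative.
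\end{proof}

The following lemma takes the place of boundary H\"older continuity.

\begin{lemma}[Growth in a thin set]\label{grow}
There are $\tau_1\in(0,\tau_0]$ and $k_0\in\mathbb N$, depending only on $N,\lambda,\Lambda,\theta$, with the following property. Suppose that $u\leq M_n$ on $G_j$, $w_j\leq\tau_1r_n$ and $B(x,2k_0w_j)\subset B_2$. If $u(x)>M_{n+1}$, then $u(x')>M_{n+2}$ for some $x'\in B(x,2k_0w_j)$.
\end{lemma}

\begin{proof}
Let $\mu=\mu(\theta)$ and $H_i=(1-\mu)^{-i}M_n$. Choose $k_0$ with $(1-\mu)^{-k_0}\geq Q^4$, and put $\tau_1=\min\{\tau_0,\mu^2(1-\mu)^{k_0}\}$. We construct points $x_0=x,x_1,\dots,x_{k_0}$ with
\[
|x_{i+1}-x_i|<2w_j,\qquad u(x_i)>M_n+H_i.
\]
The last inequality holds for $i=0$ because $C_0\geq3$. Suppose that $x_i$ has been found, $i<k_0$, and that no admissible $x_{i+1}$ exists. Then
\[
z=\frac{M_n+H_{i+1}-u(x_i+w_j\,\cdot)}{H_{i+1}}
\]
is non-negative in $B_2$, and by \eqref{small} it is a supersolution with drift $\mu(1+t^\nu)$. Since $u(x_i)>0$, we have $x_i\in\Omega$. Since $u\leq M_n$ on $G_j$ and outside $\Omega$, \eqref{thin} gives $|\{z\geq1\}\cap B_1|\geq\theta|B_1|$. Lemma \ref{measure} yields $z(0)\geq\mu$, that is, $u(x_i)\leq M_n+H_i$. This is a contradiction. Finally, $x'=x_{k_0}$ satisfies $u(x')>Q^4M_n\geq M_{n+2}$.
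\end{proof}

\begin{theorem}\label{abstract}
Suppose that $\sigma\in(0,\tau_0]$ is such that, for all $J,n\geq0$, the inequality $w_J\leq\sigma r_n$ implies
\begin{equation}\label{compatible}
w_{J+k}\leq\tau_1r_{n+k}\quad\text{for all } k\geq0,\qquad\text{and}\qquad 2k_0\sum_{j\geq J}w_j\leq\frac12.
\end{equation}
Then $M=\sup_{\Omega\cap B_1}u$ satisfies $\int_m^Mdt/\Phi(t)\leq KQ(C_*+1)$.
\end{theorem}

\begin{proof}
In the first alternative of Lemma \ref{critical}, let $n\to\infty$ in \eqref{sum}. Otherwise take $J,n$ as in \eqref{crit}. By \eqref{compatible} and Lemma \ref{chain}, $u\leq M_{n+k}$ on $G_{J+k}$ for every $k$.

Suppose that $u(x_0)>M_{n+1}$ for some $x_0\in B_1$. Applying Lemma \ref{grow} with the indices $J+k$ and $n+k$, for $k=0,1,\dots$, we find points with
\[
|x_{k+1}-x_k|<2k_0w_{J+k},\qquad u(x_k)>M_{n+k+1}.
\]
By \eqref{compatible} all the balls involved lie in $B_{3/2}$. But $u$ is bounded there and $M_{n+k}\to\infty$. Hence $M\leq M_{n+1}\leq g_{n+1}$, and the claim follows from \eqref{sum}, \eqref{crit} and $r_n\leq1$.
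\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{holder}}\label{sec:proof}

After the reductions of Section \ref{sec:red}, it suffices in each case to verify accessibility and the hypothesis of Theorem \ref{abstract}, with $\sigma$ independent of $m$. The conclusion then follows by letting $m\downarrow u(A)$.

\subsection{Proof of Theorem \ref{main}}
Put $q=1-1/(8L)$, $t_j=Lq^j$ and $w_j=4t_j$. Let $x\in\Omega\cap B_2$, let $\Gamma$ be its John curve, and let $z_j=\Gamma(\min\{t_j,\ell\})$. Then $z_0=A$ and
\[
|z_{j+1}-z_j|\leq(1-q)\min\{t_j,\ell\}\leq\min\{w_j,d(z_j)/8\},
\]
so $z_j\in G_j$ for all $j$. Moreover $d(z_j)\geq t_j/L^2$; when $t_j>\ell$ this follows from $d(A)\geq1/L$. For $j\geq1$ the ball $B(z_{j-1},t_{j-1}/(8L^2))$ is therefore contained in $G_j$, and it is also contained in $B(x,2t_{j-1})\subset B(x,w_j)$. This gives \eqref{thin} with $\theta=(32L^2)^{-N}$. For $j=0$ there is nothing to check, since $w_0>2$.

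Define the universal constant $c_0=\min\{\nu-1,1/(8\log Q)\}$. For $\eps=c_0/L$ we have $qQ^\eps\leq1$. If $w_J\leq\sigma r_n$, then by \eqref{levels}
\[
w_{J+k}=q^kw_J\leq\sigma(qQ^\eps)^kr_{n+k}\leq\sigma r_{n+k},\qquad \sum_{j\geq J}w_j=8Lw_J\leq8L\sigma.
\]
So \eqref{compatible} holds with $\sigma=\min\{\tau_1,1/(32k_0L)\}$, and $C_*$ depends only on $N,\lambda,\Lambda,L$. \qed

\subsection{Proof of Theorem \ref{holder}}

\begin{lemma}
In the setting of Theorem \ref{holder}, $\Omega$ is $(w,\theta)$-accessible from $A$ with $w_j=W(1+j)^{-\beta}$. The constants $W,\theta$ depend only on $N,L,\alpha$ and, in the thick case, $\theta_0$.
\end{lemma}

\begin{proof}
Given $y\in\Omega\cap B_2$, let $\Gamma_y$ go vertically from $y$ to $(y',4L)$ and then straight to $A$. Its length $\ell$ is at most $8L$, its vertical part has length at least $2$, and it stays at distance at least $3$ from $\partial B_{8L}$. Also $d(y)\leq2$, since $0\in\partial\Omega$. We have
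\begin{equation}\label{distance}
d(\Gamma_y(t))\geq\max\Big\{\Big(\frac t{8L}\Big)^{1/\alpha},\frac{d(y)}2\Big\},\qquad 0\leq t\leq\ell.
\end{equation}
Indeed, $d\geq1$ on the horizontal part. On the vertical part we use that $D+te_N\subset D$, and that $B(y+te_N,\rho)\subset D$ whenever $\rho+L\rho^\alpha\leq t$.

Put $b=\alpha/(1-\alpha)$ and $t_j=T(1+j)^{-b}$. Since $b/\alpha=b+1$ and $1/\alpha>1$, we can fix $T\geq8L$ so that for all $j$
\[
t_j-t_{j+1}\leq bT(1+j)^{-b-1}\leq\frac18\Big(\frac{t_{j+1}}{8L}\Big)^{1/\alpha}.
\]
Let $W\geq2^{b+8}T$. As $\beta\leq b+1$, we have $t_j-t_{j+1}\leq w_j$. The points $z_j(y)=\Gamma_y(\min\{t_j,\ell\})$ satisfy $z_0=A$, and either $z_{j+1}=z_j$ or $d(z_j)\geq(t_{j+1}/(8L))^{1/\alpha}$. Hence $z_j(y)\in G_j$ by induction. Now let $x\in\Omega$ and $B(x,w_j)\subset B_2$, so that $w_j\leq2$ and $j\geq1$.

Suppose first that $\beta=b$. Then $t_j=(T/W)w_j\leq2$, so $(\Omega\cap B_2)+t_je_N\subset G_j$. Each vertical line meets $\Omega\cap B_2$ in an interval, and therefore meets $(\Omega\cap B_2)\setminus G_j$ in a set of length at most $t_j$. By Fubini's theorem, \eqref{thin} holds with $\theta=1/2$ once $W/T$ is large.

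Suppose next that the complement is thick and $\beta=b+1$. If $d(x)\leq w_j/2$, then \eqref{thin} holds with $\theta=2^{-N}\theta_0$. Otherwise let $y\in B(x,w_j/4)$. By \eqref{distance}, $d\geq w_j/8$ along $\Gamma_y$. With $i=\lfloor j/2\rfloor$, the arc of $\Gamma_y$ from $z_i(y)\in G_i$ to $y$ has length at most
\[
t_i\leq2^bT(1+j)^{-b}\leq\frac{(1+j)w_j}{256}\leq(j-i)\frac{w_j}{64}.
\]
Following it in $j-i$ steps of length at most $w_j/64$, we see that $y\in G_j$. So \eqref{thin} holds with $\theta=4^{-N}$.
\end{proof}

Since $\eta\geq1$, condition \eqref{loggrowth} implies \eqref{growth} with $\eps=\nu-1$ and a new constant. The corresponding $\Psi$, like $\Phi=\phi+t$, is comparable to $\phi$. Thus \eqref{loggrowth} gives $1/r_{n+k}\leq C(1/r_n+k^a)$. If $w_J\leq\sigma r_n$, then, because $\beta>\max\{1,a\}$,
\[
\frac{w_{J+k}}{r_{n+k}}\leq C\sigma+CW(1+J)^{a-\beta},\qquad \sum_{j\geq J}w_j\leq CW(1+J)^{1-\beta}.
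\]
Moreover $w_J\leq\sigma$ forces $1+J\geq(W/\sigma)^{1/\beta}$. Hence both right-hand sides are as small as we wish when $\sigma$ is small, and \eqref{compatible} follows. \qed

\section{Proof of Theorem \ref{plane}}\label{sec:plane}

We rescale to $R=1$ and write $I(a,b)=\int_a^bdt/\Phi(t)$, so that $I(a,b)\leq\log(b/a)$. The barrier below is built from the differential equation used in \cite[Section 6]{AJ}. It needs only that $\Phi$ is continuous, non-decreasing and at least $t$.

\begin{lemma}\label{barrier}
Let $\kappa\geq1$, $C_1=\kappa^2(2\Lambda+2)/\lambda$, and let $0<a<b$ satisfy $I(a,b)=C_1$. Let $U\subset\mathbb R^2$ be bounded and open, and let $h$ be $C^2$ near $\overline U$, with
\[
0<h\leq\kappa,\qquad 1\leq|Dh|\leq\kappa,\qquad \|D^2h\|\leq\kappa\qquad\text{in } U.
\]
Let $v\in C(\overline U)$ be a supersolution with drift $\Phi$ such that $v\geq0$ on $\partial U$ and $v\geq b$ on $\partial U\cap\{h>0\}$. Then $v\geq ah/\kappa$ in $U$.
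\end{lemma}

\begin{proof}
Define $g:[0,\kappa]\to[a,b]$ by $I(a,g(s))=C_1s/\kappa$, so that $g'=C_1\Phi(g)/\kappa$. The function $\varphi=\kappa^{-1}\int_0^hg(s)\,ds$ is $C^2$ in $U$ and satisfies $ah/\kappa\leq\varphi\leq b$. With $g=g(h)$ we have $|D\varphi|\leq g$ and
\[
\Mm(D^2\varphi)\geq\frac{\lambda g'}{\kappa}-2\Lambda g\geq2\Phi(g)>\Phi(|D\varphi|).
\]
Thus $v-\varphi$ has no local minimum in $U$, and it is non-negative on $\partial U$.
\end{proof}

\subsubsection*{Setup}
Put $\kappa=100L^2$ and $k=\lceil100L^2\rceil+1$. All the functions $h$ used below satisfy the bounds of Lemma \ref{barrier} with this $\kappa$. Let $x_0\in\Omega\cap B_1$ and $u(A)<m<u(x_0)$. It suffices to derive a contradiction from
\[
I(m,u(x_0))>\log2+k\big(C_1+\log(2\kappa)\big).
\]
Under this assumption the relations
\[
b_0=u(x_0)/2,\qquad I(a_i,b_i)=C_1,\qquad b_{i+1}=a_i/(2\kappa)
\]
define numbers $b_0>a_0>b_1>\dots>b_k>m$. We shall prove that $u(A)\geq b_k$.

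\subsubsection*{A long curve on which $u$ is large}
Let $V=(-3,3)\times(-\infty,4L)$, and let $U$ be the component of $\{x\in\Omega\cap V:u(x)>b_0\}$ containing $x_0$. If $\overline U$ does not meet $\partial V$, then $u=b_0$ on $\partial U$, because $u$ vanishes on the graph. Lemma \ref{barrier} with $v=2b_0-u$, $h=x_1+4$ and $(a,b)=(a_0,b_0)$ then gives $u(x_0)<2b_0$, which is false. So $\overline U$ meets $\partial V$. Consequently $U$ contains a simple polygonal arc $\Gamma$ which joins the two sides of one of the strips
\[
\{1<x_1<2\},\qquad\{-2<x_1<-1\},\qquad\{2L<x_2<2L+1\},
\]
and lies in that strip except for its endpoints. The arc divides the strip into two components, one containing each end.

\subsubsection*{From the curve to a ball}
In the first case let $\Sigma$ be the upper component. It contains all points of the strip with $x_2\geq4L$. The points of the strip with $x_2\leq f(x_1)$ form a connected set which misses $\Gamma$, so they belong to the lower component. Put
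\[
h=6L-x_2-28L(x_1-3/2)^2,\qquad y=(3/2,5L).
\]
On the sides of the strip $h=-L-x_2$, which is non-positive on $\overline\Sigma$. The second case is symmetric. In the third case let $\Sigma$ be the right component. It lies in $\{x_1>-3\}$ and contains all points of the strip with $x_1\geq3$. Put
\[
h=5-x_1-32(x_2-2L-1/2)^2,\qquad y=(4,2L+1/2).
\]
On the sides of the strip $h=-3-x_1$, which is again non-positive on $\overline\Sigma$.

In every case $U'=\Sigma\cap\{h>0\}$ is a subset of $\Omega$, and $\partial U'\cap\{h>0\}\subset\Gamma$, where $u>b_0$. Moreover $\overline B(y,1/10)\subset U'$, $h\geq1/2$ on this ball, and $d(y)\geq1$. Lemma \ref{barrier} gives $u\geq b_1$ on $\overline B(y,1/10)$.

\subsubsection*{From the ball to the point $A$}
Let $\rho=1/(10L)$. Suppose that $d(z)\geq1/L$ and $u\geq b_i$ on $\overline B(z,\rho)$, where $i<k$. Apply Lemma \ref{barrier} in the annulus $\rho<|x-z|<4\rho$ with $h=4-|x-z|/\rho$. It gives $u\geq b_{i+1}$ on $\overline B(z,3\rho)$. We can thus move the center by $2\rho$ at the cost of one index. The path from $y$ to $A$ which goes vertically to height $3L$, then horizontally, and then vertically, has length at most $20L$, and $d\geq1/L$ on it. After at most $k-1$ moves we obtain $u(A)\geq b_k>m$, a contradiction. \qed

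\section{Examples for the sharpness of the assumptions}\label{sec:ex}

In this section $N\geq3$. Suppose that $u$ is smooth, $Du\neq0$, and $|\Tr(\mathcal A(x)D^2u)|\leq\phi(|Du|)$, where $\mathcal A$ has eigenvalues in $[\lambda,\Lambda]$. Then $u$ solves \eqref{pde} with $F(X,p,x)=-\Tr(\mathcal A(x)X)+c(x)\phi(|p|)$ for a suitable function $|c|\leq1$. All our examples are of this kind.

\subsection{Proof of Theorem \ref{char}}
Theorem \ref{main} shows that (a) implies (b). Half-balls and balls satisfy the John condition along segments, so (b) implies (c) and (d). Assume now that (a) fails; we show that (c) and (d) fail. As in the example of Arya and Julin \cite{ArJ} for powers, the solution will concentrate near a subspace of codimension two.

There is $\eps\in(0,1]$ such that for every $K\geq1$ we can find $s_0\geq1$ and $T>0$ with $\phi(s_0T)>Ks_0^{1+\eps}\phi(T)$. Put $s=K^{1/(1+\eps)}s_0$. By monotonicity we obtain arbitrarily large $s$, with corresponding $T$, such that $\phi(sT)\geq s^{1+\eps}\phi(T)$. Define
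\[
\xi=s^{\eps/2},\qquad q=\frac8\eps,\qquad R=\frac{T}{\xi\phi(T)}\leq\frac1\xi,\qquad r^2=\frac{24qR^2}{\xi}.
\]
Then $\phi(sT)\geq\xi sT/R$. With $\rho=(x_1^2+x_2^2)^{1/2}$, let
\[
u(x)=3sT\,x_NV(\rho),\qquad V(\rho)=(1+\rho^2/r^2)^{-q/2}.
\]
A computation gives
\[
\frac{V'}{\rho}=-\frac{qV}{r^2+\rho^2},\qquad V''=\frac{qV\omega}{r^2+\rho^2},\qquad \omega:=\frac{(q+1)\rho^2-r^2}{r^2+\rho^2}\in[-1,q+1).
\]
Let $\mathcal A(x)$ have eigenvalue $\max\{1,\omega\}$ in the direction $(-x_2,x_1,0,\dots,0)$ and eigenvalue $1$ on the orthogonal complement. It is the identity near $\{\rho=0\}$, and its ellipticity constants $1$ and $q+1$ do not depend on $s$. We have
\[
\Tr(\mathcal AD^2u)=3sTx_N\frac{qV}{r^2+\rho^2}\min\{\omega-1,0\}.
\]
This vanishes unless $\rho^2<2r^2/q$. In that region $V\geq1/e$, so $|Du|\geq\partial_Nu\geq sT$, and in $B_{4R}^+$
\[
|\Tr(\mathcal AD^2u)|\leq\frac{24q\,sTR}{r^2}=\frac{\xi sT}{R}\leq\phi(sT)\leq\phi(|Du|).
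\]
Thus $u$ is a positive solution in $B_{4R}^+$ which vanishes on $\{x_N=0\}$.

At points of $B_{4R}^+$ with $\rho\geq R/8$ we have, for large $s$,
\[
u\leq12sTR\,(8r/R)^q=C(q)\,TR/s\leq TR/\xi.
\]
On the other hand $u(te_N)\geq TR$ for $t\geq R/s$. For $TR/\xi\leq t\leq TR$ we have $R^2\phi(t/R)\leq R^2\phi(T)=TR/\xi\leq t$, and therefore
\[
\int_{TR/\xi}^{TR}\frac{dt}{R^2\phi(t/R)+t}\geq\frac12\log\xi.
\]
Letting $s\to\infty$, so that $R\to0$, we see that (c) fails. Restricting $u$ to the ball $B(2Re_N,2R)$ and taking $A=2Re_N+Re_1/8$, we see that (d) fails too. \qed

\subsection{Wedges and cusps}\label{sec:cusp}
We now show that the exponents in Theorems \ref{main} and \ref{holder} are sharp in the sense stated in the introduction. Here $\mathcal A$ is the identity and $R=1$. Let
\[
E=\{y\in\mathbb R^2:y_2>0,\ |y_1|<\omega(y_2)\},\qquad \Omega=\{x\in B_8:(x_1,x_N)\in E\},
\]
and $A=4e_N$, in one of the following two cases:
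\begin{enumerate}[label=(\roman*)]
\item $\omega(s)=s/l$ with $l\geq1$, and $\eta(s)=1+s^\eps$ with $\eps>4/l$;
\item $\omega(s)=s^{1/\alpha}$, and $\eta(s)=(1+\log_+s)^a$ with $a>1/(1-\alpha)$.
\end{enumerate}
In case (i), \eqref{growth} holds with $K=1$, and $\Omega$ is $8l$-John in $B_2$ with center $A$: move parallel to $e_1$ to the plane $\{x_1=0\}$ and then straight to $A$. In case (ii), \eqref{loggrowth} holds, and $\Omega$ is the domain of Theorem \ref{holder} with $f(x')=|x_1|^\alpha$ and $L=1$. Its complement is thick, with $\theta_0=1/4$.

For small $t>0$ let $P=(0,t)$, let $d=d(P,\partial E)$, which is comparable to $\omega(t)$, and let $k=\lceil\log(1/d)\rceil$. Let $h$ map $E$ conformally onto the unit disc with $h(P)=0$. Fix a smooth non-decreasing function $\chi$ which equals $0$ on $[0,1/4]$ and $1$ on $[1/2,1]$, and put
\[
v(y)=\int_{|h(y)|}^1\chi(s)^k\,\frac{ds}{s}.
\]
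Then $v$ is smooth and positive in $E$, tends to zero at $\partial E$, and is harmonic outside the ring $\{1/4\leq|h|\leq1/2\}$. We use two consequences of Koebe's theorems \cite[Chapter I]{GM}. First, $|h'|$ is comparable to $1/d$ on $\{|h|\leq1/2\}$, with absolute constants. Second, the hyperbolic density $2|h'|/(1-|h|^2)$ is at least $1/(2d(y,\partial E))$.

By the first fact, on the ring we have
\[
v\geq\log2,\qquad |Dv|\geq c\,\chi^k/d,\qquad |\Delta v|\leq Ck\,\chi^{k-1}/d^2,
\]
where $\chi=\chi(|h|)$. Distinguishing the cases $\chi\geq1/e$ and $\chi<1/e$, we find $\chi^{k-1}\leq e(\chi^k+d)$. Hence
\begin{equation}\label{lap}
|\Delta v|\leq\frac{Ck}{d}\,(|Dv|+v).
\end{equation}
Put $Z=\frac14\int_t^4ds/\omega(s)$. Since $d(y,\partial E)\leq\omega(y_2)$, the second fact shows that the hyperbolic distance from $P$ to $(0,4)$ is at least $2Z$. Thus $1-|h(0,4)|\leq2e^{-2Z}$, and $v(0,4)\leq4e^{-2Z}$ for small $t$.

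Now define
\[
u(x)=e^Z(9+x_2)\,v(x_1,x_N),\qquad x\in\Omega.
\]
Then $|Du|\geq e^Z\max\{v,|Dv|\}$. Wherever $\Delta u\neq0$ we therefore have $|Du|\geq e^Z/2$ and, by \eqref{lap}, $|\Delta u|\leq C(k/d)|Du|$. So $|\Delta u|\leq\phi(|Du|)$ in $\Omega$ provided that
\[
\eta(e^Z/2)\geq Ck/d.
\]
In case (i) the left side is at least $ct^{-\eps l/4}$ and the right side is at most $Ct^{-1}\log(1/t)$. In case (ii) the left side is at least $ct^{-a(1-\alpha)/\alpha}$ and the right side is at most $Ct^{-1/\alpha}\log(1/t)$. In both cases the condition holds for all small $t$.

As $t\to0$ we have $u(A)\leq36e^{-Z}\to0$, while $u(te_N)\geq e^Z\to\infty$. Since $\phi(s)\leq2s$ on $[0,1]$, the integral in \eqref{carleson} tends to infinity, even if $M$ is the supremum over an arbitrarily small fixed ball centered at the origin.

\end{document}
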